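# Excitonic strings of every length and their exact limit of stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pleutin's hard core boson model of excitons in one dimensional organic compounds in its non-integrable regime, where a term $\alpha$ mixes the two orientations of an exciton. We prove his conjecture that, if the biexciton is bound, then $n$-excitonic strings exist for every $n$. All strings with $n\ge3$ are more strongly bound than the biexciton, and all of them survive beyond its threshold. We then find exactly, through an elliptic integral, the mixing $\alpha_\infty$ at which binding ends. No string exists for $\alpha\ge\alpha_\infty$. For $\alpha<\alpha_\infty$ all sufficiently long strings exist, and their binding energy tends to an explicit limit. The critical mixing of the $n$-string increases strictly with $n$ for all large $n$, and lies below $\alpha_\infty$ by an amount of order $1/n$.

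## I. Introduction

Excitons in organic chains have a small radius, and neighbouring excitons can attract each other. They may therefore form bound trains, called excitonic strings. Evidence for strings of two and three excitons has been reported in the charge transfer solid anthracene-PMDA [1,2].

For structureless excitons the problem reduces to the ferromagnetic $XXZ$ chain. Its strings are known from the Bethe Ansatz [3] and have been analysed rigorously as droplet states [4].

In a conjugated polymer the electron can lie on either side of the hole. Pleutin [5] described this by two species of hard core bosons, mixed by a term $\alpha$ which destroys integrability. He solved the two particle problem and treated three particles numerically with a trial function. On this basis he conjectured that strings of every length exist whenever the biexciton does. He also suggested that the binding energy and the critical $\alpha$ grow with the length. We know of no proof of these statements for $\alpha\neq0$. The related $t$-$J_z$ chain is solved without mixing [6], and later work on polymer aggregates such as [7] concerns biexcitons.

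Cold atom physics suggests a mechanism. Mixing two internal states can generate a three-body attraction [8]. In one dimensional zero-range models such an attraction binds three bosons [9]. Three-body binding without two-body binding has also been found numerically in another one dimensional model [10].

In this paper we prove the existence conjecture and determine the exact range of $\alpha$ in which strings occur. No parameter is assumed small. The main tool is a way of inserting one particle into an entangled state by folding it. It combines the reflection inequality for ground states [11] with a quantum version of the back-and-forth step that Sağlam used to lengthen random walks [12].

Section II defines the model and states the results. Sections III, IV and V treat two, three and $n$ particles.

## II. Model

The Hamiltonian of Ref. [5], on the infinite chain, is

$$
\begin{aligned}
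H={}&\omega_0\sum_x(\hat N^R_x+\hat N^L_x)-J\sum_x(R_x^\dagger R_{x+1}+L_x^\dagger L_{x+1}+\mathrm{h.c.})\\
&-\alpha\sum_x(R_x^\dagger L_x+\mathrm{h.c.})-V\sum_x(\hat N^R_x-\hat N^L_x)(\hat N^R_{x+2}-\hat N^L_{x+2}),
\end{aligned}
$$

with $J,V>0$ and $\alpha\ge0$. Each boson covers one bond, so consecutive positions obey $x_{i+1}-x_i\ge2$.

The particles cannot cross. We describe $n$ of them by their colours $\sigma_i^z=\pm1$ ($R$ or $L$) and by the gaps $g_i=x_{i+1}-x_i-2\ge0$. A gap is *closed* if $g_i=0$, and $P_i$ projects on this event. Let $S_i$ lower $g_i$ by one, annihilating a closed gap, and put $S_0=S_n=1$ and $T_i=S_{i-1}^\dagger S_i$. We work throughout at zero total momentum. There $H=n(\omega_0-\alpha-2J)+K_n$, with

$$
K_n=\sum_{i=1}^n\Big[J(2-T_i-T_i^\dagger)+\alpha(1-\sigma_i^x)\Big]-V\sum_{i=1}^{n-1}P_i\,\sigma_i^z\sigma_{i+1}^z .\tag{1}
$$

Define

$$
B_n=-\inf\operatorname{spec}K_n,\qquad D_n=\min_{1\le k<n}\,(B_n-B_k-B_{n-k}).
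$$

One has $B_1=0$. We show below that $D_n$ is the distance from the bottom of the spectrum to the continuum. We say that the *$n$-string exists* if $D_n>0$, and we call $D_n$ its binding energy.

### A. Results

Put

$$
\mu(\alpha)=\frac1\pi\int_0^\pi\sqrt{\alpha^2+V^2+2\alpha V\cos q}\;dq-\alpha-2J.\tag{2}
$$

For $0<q<\pi$, the function $|\alpha+Ve^{iq}|-\alpha$ is convex in $\alpha$ and decreases strictly to $V\cos q$. Hence $\mu$ is convex and decreases strictly from $V-2J$ to $-2J$.

If $V\le2J$ there are no strings (Sec. V C), so we assume $V>2J$. Let $\alpha_\infty$ be the unique zero of $\mu$, and let $\alpha_n=\sup\{\alpha:B_n>0\}$. By (1), $B_n$ is continuous and nonincreasing in $\alpha$. Thus $B_n>0$ exactly when $\alpha<\alpha_n$. The biexciton threshold is $\alpha_2=(V^2-4J^2)^2/(8JV^2)$.

**Theorem.** *For every $V>2J$ there are $\delta>0$ and $n_1$ such that the following hold.*

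1. *If $0\le\alpha\le\alpha_2$, the $n$-string exists for every $n\ge3$, and $D_n>D_2$.*
2. *If $\alpha_2\le\alpha<\alpha_2+\delta$, there is no biexciton, but the $n$-string exists for every $n\ge3$.*
3. *If $\alpha\ge\alpha_\infty$, no string exists. If $\alpha<\alpha_\infty$, all sufficiently long strings exist, and $D_n\to\mu(\alpha)$.*
4. *For $n\ge n_1$, the $n$-string exists if and only if $\alpha<\alpha_n$, and $\alpha_n<\alpha_{n+1}$.*
5. *For all $n\ge2$, $c/n\le\alpha_\infty-\alpha_n\le C/n$, where $c,C>0$ depend only on $J$ and $V$.*

### B. The continuum

We use the standard localization method [13]. Let $\psi$ be real, and let $\chi_a(g)$ be real functions with $\sum_a\chi_a^2=1$ on its support. Expanding the hopping term gives

$$
\sum_a\langle\chi_a\psi,K_n\chi_a\psi\rangle=\langle\psi,K_n\psi\rangle+J\sum_{g\sim g'}\psi(g)\cdot\psi(g')\sum_a\big(\chi_a(g)-\chi_a(g')\big)^2.\tag{3}
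$$

The sum runs over hops, a hop and its reverse being counted once. The dot is the scalar product in colour space.

We claim that

$$
\inf\operatorname{ess\,spec}K_n=-\max_{1\le k<n}(B_k+B_{n-k}).\tag{4}
$$

For the upper bound, multiply finitely supported approximate ground states of $K_k$ and $K_{n-k}$ by a wide plateau in $g_k$. Distant plateaus give infinitely many orthogonal states, not coupled by $K_n$, with energy as close to $-B_k-B_{n-k}$ as we wish.

For the lower bound, note that all off-diagonal elements of $K_n$ in the basis $(g,\sigma^z)$ are nonpositive. If $\psi$ vanishes at $g_k=0$, set $\varphi=(\sum_{g_k}|\psi|^2)^{1/2}$. The Cauchy–Schwarz inequality gives

$$
\langle\psi,K_n\psi\rangle\ge\langle\varphi,(K_k\otimes1+1\otimes K_{n-k})\varphi\rangle\ge-(B_k+B_{n-k})\|\psi\|^2 .
$$

For a state supported in $|g|>\rho$, apply (3) with $\chi_k=g_k/|g|$. The last term of (3) tends to zero as $\rho\to\infty$. Removing the region $|g|\le\rho$ is a finite rank change, so (4) follows. In particular $D_n\ge0$ and $0\le B_n\le B_{n+1}$.

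By Cauchy–Schwarz again, replacing $\psi$ by $[(|\psi(g,\sigma)|^2+|\psi(g,-\sigma)|^2)/2]^{1/2}$ does not raise the energy. We may therefore use real states that are even under exchange of the two colours. Such states depend only on $g_i$ and $\tau_i^z=\sigma_i^z\sigma_{i+1}^z$. On them $\sigma_i^x=\tau^x_{i-1}\tau_i^x$, with $\tau_0^x=\tau_n^x=1$.

## III. Two exciton states

We recall the solution of Ref. [5] in the form needed later. On even states,

$$
K_2=2J(2-S-S^\dagger)+2\alpha(1-\tau^x)-VP\tau^z .
$$

Let $\varphi_\pm$ be the components with $\tau^x=\pm1$, and put $\lambda=2J/V<1$. An eigenfunction of energy $-B<0$ has $\varphi_+\propto x^g$ and $\varphi_-\propto\xi^g$, where $0<x,\xi<1$ and

$$
B=2J(x+x^{-1}-2)=2J(\xi+\xi^{-1}-2)-4\alpha .
$$

The equations at $g=0$ are $x\varphi_-(0)=\lambda\varphi_+(0)$ and $\xi\varphi_+(0)=\lambda\varphi_-(0)$. Hence $x\xi=\lambda^2$ and $2\alpha=J(1-\lambda^2)(x/\lambda^2-1/x)$.

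As $x$ goes from $\lambda$ to $1$, $\alpha$ increases from $0$ to

$$
\alpha_2=\frac{J(1-\lambda^2)^2}{2\lambda^2}=\frac{(V^2-4J^2)^2}{8JV^2}.\tag{5}
$$

So the biexciton exists exactly for $\alpha<\alpha_2$. This is the critical value of Ref. [5] when its parameter $\beta$ is read as $\alpha/J$. It decreases strictly with $J$ for $0<J<V/2$.

At $\alpha=\alpha_2$ the equation $K_2f=0$ has the bounded solution

$$
f_+(g)=1,\qquad f_-(g)=\lambda^{2g+1}.\tag{6}
$$

## IV. Three exciton states

We show that $B_3>0$ at $\alpha=\alpha_2$. On even states, (1) gives

$$
K_3=K_2\otimes1+1\otimes K_2-J\big[(1-S_1^\dagger)(1-S_2)+\mathrm{h.c.}\big]-\alpha(1-\tau_1^x)(1-\tau_2^x).
$$

Let $\Phi=f\otimes f$. The first two terms annihilate $\Phi$. The functions $(1-S)f$, $(1-S^\dagger)f$ and $(1-\tau^x)f$ decay exponentially, so $K_3\Phi$ is summable. With $z=\lambda^2/(1+\lambda^2)$, Eq. (6) gives

$$
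\langle f,(1-S)f\rangle=z,\qquad\langle f,(1-S^\dagger)f\rangle=1+z,\qquad\langle f,(1-\tau^x)f\rangle=\frac{2\lambda^2}{1-\lambda^4}.
$$

The first two sums differ because $f$ does not decay. Using (5),

$$
\langle\Phi,K_3\Phi\rangle=-2Jz(1+z)-\frac{4\alpha_2\lambda^4}{(1-\lambda^4)^2}=-\frac{4J\lambda^2}{1+\lambda^2}<0.\tag{7}
$$

To obtain a normalizable state, take $\chi=\max\{0,\,1-\ln(1+g_1+g_2)/\ln\rho\}$. Then

$$
\langle\chi\Phi,K_3\chi\Phi\rangle=\langle\chi^2\Phi,K_3\Phi\rangle+J\sum_{g\sim g'}\Phi(g)\cdot\Phi(g')\big(\chi(g)-\chi(g')\big)^2 .
$$

As $\rho\to\infty$, the first term tends to (7). Since $\Phi$ is bounded, the second is at most a constant times $(\ln\rho)^{-2}\sum_{1\le r\le\rho+1}r^{-1}$, which tends to zero.

Thus $B_3>0=B_2$ at $\alpha=\alpha_2$. The triexciton exists there, and $\alpha_3>\alpha_2$.

## V. $n$ exciton states

### A. $\alpha\le\alpha_2$

Two states can be glued by letting them share one particle. Let $\psi$ and $\varphi$ be real, even, normalized states of $n\ge2$ and $m\ge2$ particles. Their product, in the variables $(g_i,\tau_i)$, is a state of $n+m-1$ particles.

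Let $u,v$ be the mean values of $S,\tau^x$ on the last gap of $\psi$. Let $u',v'$ be those on the first gap of $\varphi$. The shared particle contributes $2J(1-uu')+\alpha(1-vv')$, so

$$
\langle K_{n+m-1}\rangle=\langle K_n\rangle_\psi+\langle K_m\rangle_\varphi-2J(1-u)(1-u')-\alpha(1-v)(1-v').\tag{8}
$$

It follows that $B_{n+m-1}\ge B_n+B_m$, which also holds trivially for $m=1$. Therefore, for every $\alpha$,

$$
B_n-B_j-B_{n-j}\ge B_{j+1}-B_j,\qquad D_n\ge\min_{n/2\le j<n}(B_{j+1}-B_j).\tag{9}
$$

Now let $\alpha\le\alpha_2$ and suppose that the $n$-string exists. Take $\psi$ to be its ground state, and take $m=2$. The shift has no eigenvalue of modulus one, so $|u|<1$. The right side of (8) is $-B_n$ plus the two particle energy of $\varphi$ with the parameters

$$
J'=\tfrac12J(1+u)<J,\qquad\alpha'=\tfrac12\alpha(1+v)\le\alpha .
$$

Hence

$$
B_{n+1}-B_n\ge B_2(J',\alpha')>B_2(J,\alpha).\tag{10}
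$$

For $\alpha<\alpha_2$, the strict inequality follows by using the original biexciton as a trial state, since its kinetic energy is positive. For $\alpha=\alpha_2$, it follows from $\alpha'\le\alpha_2(J)<\alpha_2(J')$.

We have $B_3-B_2>B_2$, by (10) if $\alpha<\alpha_2$ and by Sec. IV if $\alpha=\alpha_2$. Suppose that $B_{j+1}-B_j>B_2$ for $2\le j<n$, where $n\geq3$. Then (9) gives $D_n>B_2=D_2$. So the $n$-string exists, and (10) gives the same inequality for $j=n$. This proves statement 1 by induction.

### B. Folding a state

Gluing on a biexciton is not enough to reach $\alpha_\infty$. We shall instead add a particle in the interior of the string. This subsection holds for all $J\ge0$.

We first split each particle into two halves, as in the equivalence between the Ising and compass chains [14]. Give particle $i$ two qubits, $(i,l)$ and $(i,r)$, with Pauli matrices $X,Z$. In (1), replace

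$$
\sigma_i^x\to X_{i,l}X_{i,r},\qquad\sigma_i^z\sigma_{i+1}^z\to Z_{i,r}Z_{i+1,l}.
$$

The operators $\zeta_i=Z_{i,l}Z_{i,r}$ are conserved. In each of their joint eigenspaces, setting $\sigma_i^z=\zeta_1\cdots\zeta_{i-1}Z_{i,l}$ restores (1). The new operator is thus a direct sum of copies of $K_n$, and we keep the same name for it.

Let $\varphi$ be a real, normalized, finitely supported state. Let $\mathcal F$ be a set of gaps with $P_i\varphi=\varphi$ for $i\in\mathcal F$. We call these gaps *frozen*. A *cut* is either a frozen gap or the middle of a particle lying between two frozen gaps. A nonempty set of cuts divides the chain into two end pieces and possibly some interior pieces. Write $\bar M$ for the mirror image of a piece $M$.

**Lemma.** *One can assign a number $e(M)$ to each piece so that:*

- *(a) $\sum_Me(M)\le\langle K_n\rangle_\varphi$.*
- *(b) If an interior piece $M$ is replaced by $M(\bar MM)^k$, the longer chain has a normalized state of energy $\langle K_n\rangle_\varphi+2k\,e(M)$.*
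- *(c) If an end piece $M$ is joined to $\bar M$ at its cut, the resulting chain has a normalized state of energy $2e(M)$.*

*In (b) and (c), each copy of a piece has its original reduced density matrix, up to reflection, and copies of frozen gaps are closed.*

*Proof.* A particle next to a frozen gap has $\langle T_i\rangle=0$. The energy is therefore a sum of terms internal to the pieces and of one term $h-\kappa\langle O\otimes O\rangle$ for each cut. Here $(h,\kappa,O)=(0,V,Z)$ at a gap, and $(h,\kappa,O)=(\alpha+2J,\alpha,X)$ in the middle of a particle. The same decomposition holds for the new chains. The internal terms are invariant under reflection.

Drop the frozen variables and number the pieces $0,\dots,r$. Schmidt decompositions at the cuts give the canonical matrix product form [15]

$$
\varphi(a_0,\dots,a_r)=\Gamma_0^{a_0}\Lambda_1\Gamma_1^{a_1}\cdots\Lambda_r\Gamma_r^{a_r}.
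$$

Here $a_j$ labels the basis states of piece $j$. The $\Lambda_j$ are positive diagonal matrices, with $\Lambda_0=\Lambda_{r+1}=1$. The $\Gamma_j^a$ are real and satisfy

$$
\sum_a(\Gamma_j^a)^{\mathsf T}\Lambda_j^2\,\Gamma_j^a=1,\qquad\sum_a\Gamma_j^a\Lambda_{j+1}^2(\Gamma_j^a)^{\mathsf T}=1.\tag{11}
$$

Any product obeying (11) is normalized. The reduced state of consecutive pieces depends only on their own $\Gamma$'s and the adjacent $\Lambda$'s. In particular, at cut $j$,

$$
\langle O\otimes O\rangle=(U_j,W_j)_j,\qquad(U,W)_j:=\operatorname{tr}(\Lambda_jU\Lambda_jW),
$$

where

$$
U_j=\sum_{a,a'}O_{aa'}(\Gamma_{j-1}^a)^{\mathsf T}\Lambda_{j-1}^2\Gamma_{j-1}^{a'},\qquad W_j=\sum_{a,a'}O_{aa'}\Gamma_j^a\Lambda_{j+1}^2(\Gamma_j^{a'})^{\mathsf T}.
$$

In each sum $O$ acts on the qubit next to the cut. These matrices are real symmetric, and $(\cdot,\cdot)_j$ is a scalar product on such matrices.

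For piece $j$, define $e$ as its internal energy plus

$$
\tfrac12\big[h_j-\kappa_j(W_j,W_j)_j\big]+\tfrac12\big[h_{j+1}-\kappa_{j+1}(U_{j+1},U_{j+1})_{j+1}\big],
$$

omitting the term of the absent cut for an end piece. Then (a) follows from $2(U,W)\le(U,U)+(W,W)$.

The conditions (11) are unchanged when $(\Lambda_j,\Gamma_j,\Lambda_{j+1})$ is replaced by $(\Lambda_{j+1},\Gamma_j^{\mathsf T},\Lambda_j)$. We may therefore replace $\Gamma_j$ by

$$
\Gamma_j\,(\Lambda_{j+1}\Gamma_j^{\mathsf T}\Lambda_j\Gamma_j)^k,
$$

each factor $\Gamma$ carrying its own index $a$. This adds $2k$ copies of the internal energy. It also adds $k$ cuts with $\langle O\otimes O\rangle=(U_{j+1},U_{j+1})_{j+1}$ and $k$ cuts with $\langle O\otimes O\rangle=(W_j,W_j)_j$. This proves (b). For (c), use $\Gamma_0\Lambda_1\Gamma_0^{\mathsf T}$ and $\Gamma_r^{\mathsf T}\Lambda_r\Gamma_r$. ∎

Applying (b) with $k=1$ to a half-particle adds exactly one particle.

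### C. $\alpha\ge\alpha_\infty$

Let $-w_k$ be the ground state energy of $\alpha\sum(1-\sigma_i^x)-V\sum\sigma_i^z\sigma_{i+1}^z$ on an open chain of $k$ spins. Then $w_1=0$ and $w_2=\sqrt{4\alpha^2+V^2}-2\alpha$. The exact solution of the transverse field Ising chain [16] gives

$$
w:=\lim_{k\to\infty}w_k/k=\mu+2J .
$$

Use (8) with $J=0$ and all gaps closed. It gives $w_3\ge2w_2+\alpha(1-v)^2$, where $v=2\alpha/\sqrt{4\alpha^2+V^2}<1$. For $k\ge3$, use parts (a) and (c) of the Lemma with $J=0$, all gaps frozen, and a single cut after $k-1$ qubits. They give $w_{k-1}+w_{k+1}\ge2w_k$.

Thus the differences $w_{k+1}-w_k$ are nondecreasing, with limit $w$. Put $s=w-w_2$. This is a continuous nonnegative function of $\alpha$, and $s\ge w_3-2w_2>0$ for $\alpha>0$. We obtain

$$
kw-V\le w_k\le(k-1)w-s\qquad(k\ge2).\tag{12}
$$

The lower bound follows from $w_{mk}\le mw_k+(m-1)V$ as $m\to\infty$.

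We now restore the hopping. Expanding $(S_{i-1}-S_i)^\dagger(S_{i-1}-S_i)\ge0$ gives

$$
2-T_i-T_i^\dagger\ge P_{i-1}+P_i,\qquad P_0=P_n=0 .
$$

Let $N=\sum_iP_i$, and let $Y$ be the number of maximal runs of closed gaps. The kinetic term of (1) is at least $2JN$. For fixed $g$, the other terms form independent Ising chains, one for each cluster of touching particles. By (12) they are at least $-wN+sY$. Hence

$$
K_n\ge-\mu N+sY.\tag{13}
$$

If $\mu\le0$, then $B_n=0$ for all $n$, and there are no strings. This covers $\alpha\ge\alpha_\infty$, and also every $\alpha$ when $V\le2J$.

If $\mu>0$, a trial state with all gaps closed gives $B_n\ge w_n-2Jn$. With (12) and (13),

$$
n\mu-V\le B_n\le\max\{0,\,(n-1)\mu-s\}.\tag{14}
$$

Letting $\alpha$ increase to $\alpha_n$ gives

$$
\frac{s(\alpha_n)}{n-1}\le\mu(\alpha_n)\le\frac Vn .
$$

On $[\alpha_2,\alpha_\infty]$, the function $s$ has a positive minimum. Since $\mu$ is convex and strictly decreasing on $[0,\infty)$, it lies there between two positive multiples of $\alpha_\infty-\alpha$. This proves statement 5.

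### D. $\alpha<\alpha_\infty$

The bounds (14) do not show that a string is stable against losing one exciton. Near $\alpha_n$ the energy at stake is of order $1/n$, while the two bounds differ by a term of order one. The following estimate resolves this scale.

**Proposition.** *There are $n_0$ and $C$, depending only on $V/J$, such that for all $\alpha$ and all $n\ge n_0$ with $B_n>0$,*

$$
B_{n+1}-B_n\ge(1-Cn^{-1/4})\,\frac{B_n+s}{n}.\tag{15}
$$

*Proof.* Set $J=1$. All constants, and the meaning of "large $n$", depend only on $V$. Since $B_n>0$, we have $\mu>0$. By continuity, $\mu+s\ge c_0>0$ on $[0,\alpha_\infty]$.

Choose a real, normalized, finitely supported $\psi$ with $\langle K_n\rangle_\psi=-b$, where $b>0$ and $b\ge B_n-1$. By (14),

$$
n\mu\le b+V+1.\tag{16}
$$

*Step 1: freezing most of the closed gaps.* Put $\ell=\lceil n^{3/4}\rceil$. Divide the gaps into $p\le2n^{1/4}$ consecutive blocks $I_j$, each containing between $2$ and $\ell$ gaps. Let $d_j(g)$ be the distance from $I_j$ to the set

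$$
\Omega(g)=\{0,n\}\cup\{i:g_i>0\}.
$$

For $A\subset\{1,\dots,p\}$, define

$$
\theta_j=\frac\pi2\min\{1,d_j/\ell\},\qquad\chi_A=\prod_{j\in A}\sin\theta_j\prod_{j\notin A}\cos\theta_j .
$$

Then $\sum_A\chi_A^2=1$, and

$$
\sum_A\big(\chi_A(g)-\chi_A(g')\big)^2=2-2\prod_j\cos(\theta_j-\theta_j')\le\sum_j(\theta_j-\theta_j')^2 .
$$

A hop of particle $i$ changes $\Omega$ only within $\{i-1,i\}$. The set $\Omega$ meets this pair both before and after the hop. Three facts follow.

- Each $d_j$ changes by at most one.
- If $d_j$ changes, then $i-1$ and $i$ are at different distances from $I_j$, one of which is $d_j(g)$. For given $g$ and $j$, this allows at most four particles, hence eight hops.
- If $d_j$ changes, then $I_j$ is entirely closed in one of the two configurations. A hop opens at most one gap, so both configurations have $Y\ge1$.

The last term of (3) is therefore at most $\eta\langle Y\rangle_\psi$, where $\eta=\pi^2p/\ell^2\le Cn^{-5/4}$. So for some $A$, the normalized state $\varphi\propto\chi_A\psi$ satisfies

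$$
\langle K_n\rangle_\varphi\le-b+\eta y,\qquad y:=\langle Y\rangle_\varphi .\tag{17}
$$

The gaps in $\mathcal F=\bigcup_{j\in A}I_j$ are frozen in $\varphi$. On the support of $\varphi$, every other gap is at distance less than $2\ell$ from $\Omega(g)$. Each run thus contains at most $4\ell$ closed gaps outside $\mathcal F$. Their mean total number $\nu$ obeys $\nu\le4\ell y$.

Since $N+Y\le n$, Eq. (13) gives $K_n\ge-n\mu+c_0Y$. With (16) and (17), this yields $(c_0-\eta)y\le V+1$. Hence $y\le C$ for large $n$.

*Step 2: $\mathcal F$ is not empty.* Otherwise $\langle N\rangle_\varphi=\nu$, and (13) and (17) give

$$
0<b\le(4\ell\mu+\eta-s)\,y .
$$

This forces $c_0\le\mu+s\le5\ell\mu+\eta$, so $\ell\mu\ge c_0/10$ for large $n$. Then (16) gives $n\mu\le C(\ell\mu+1)\le C'\ell\mu$, which is false for large $n$.

*Step 3: choosing where to fold.* Apply the Lemma with all the cuts that $\mathcal F$ allows. The interior pieces are half-particles and at most $p-1$ longer pieces, each bounded by two frozen gaps. Let $\nu_M$ be the mean number of closed gaps inside $M$, so that $\sum_M\nu_M=\nu$.

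For a longer interior piece, the state in (b) has on average $2k(\nu_M+1)$ additional closed gaps. Apply (13) to it and let $k\to\infty$. This gives

$$
e(M)\ge-\mu(\nu_M+1).
$$

Each end piece stops at a frozen gap, so the state in (c) has $Y\ge1$. By (13),

$$
2e(M)\ge-\mu(2\nu_M+1)+s .
$$

Part (a) and (17) now give

$$
\sum_{\text{half-particles}}e(M)\le-(b+s)+\eta y+\mu(\nu+p)\le-(b+s)+Cn^{-1/4}(1+n\mu).
$$

For large $n$ we have $b+s\ge c_0/2$. Indeed, either $s\ge c_0/2$, or $\mu\ge c_0/2$ and (16) applies. Using (16) once more, $1+n\mu\le C(b+s)$. The sum above is thus at most $-(1-Cn^{-1/4})(b+s)$, which is negative.

There are at most $2n$ half-particles, so one of them has

$$
2e(M)\le-(1-Cn^{-1/4})\,\frac{b+s}{n}.
$$

Fold it once. By (b) and (17),

$$
B_{n+1}\ge b-\eta y+(1-Cn^{-1/4})\,\frac{b+s}{n}.
$$

Finally, $\eta y\le Cn^{-1/4}(b+s)/n$. Letting $b\to B_n$ gives (15). ∎

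Enlarge $n_0$ so that $Cn_0^{-1/4}\le\frac12$, and put $n_1=2n_0$. We can now prove the remaining statements.

*Statement 4.* Let $n\ge n_1$, and let $\alpha$ increase to $\alpha_n$ in (15). We get $B_{n+1}(\alpha_n)\ge s(\alpha_n)/(2n)>0$, so $\alpha_{n+1}>\alpha_n$.

If $\alpha\ge\alpha_n$, then $B_n=0$ and $D_n=0$. Suppose $\alpha<\alpha_n$, and take $n/2\le j<n$. If $B_j=0$, then $B_{n-j}=0$ and $B_n-B_j-B_{n-j}=B_n>0$. If $B_j>0$, the same difference is positive by (9) and (15). Hence $D_n>0$.

*Statement 2.* The strings with $n\ge n_1$ exist for all $\alpha<\alpha_3$, since $\alpha_3\le\alpha_n$. Section IV gives $\alpha_3>\alpha_2$. The finitely many functions $D_n$ with $3\le n<n_1$ are continuous, and are positive at $\alpha_2$ by statement 1. One $\delta>0$ therefore works for all $n\ge3$.

*Statement 3.* It remains to show that $D_n\to\mu$ for fixed $\alpha<\alpha_\infty$. Keep $J=1$ and put $t_n=n\mu-B_n$. By (14), $0\le t_n\le V$. By (15), $t_{n+1}\le t_n+o(1)$. We show that $t_n$ converges to $t:=\liminf t_n$.

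Fix $0<\varepsilon<\frac12$ and a large $m$. Choose $n>m$ such that $t_n\le t+\varepsilon$ and $t_k\ge t-\varepsilon$ for all $k\ge n$. Take a real, normalized, finitely supported $\psi$ with $\langle K_n\rangle_\psi\le-B_n+\varepsilon$.

By (13), the mean number of open gaps in $\psi$ is at most $(V+1)/\mu$. So at most $r=(V+1)/(\mu\varepsilon^2)$ gaps have $\|(1-P_i)\psi\|>\varepsilon$. Choose a gap $i$ outside this set, with $m/2-r-1\le i\le m/2$.

The operator $K_n+B_n$ is nonnegative, and only the hopping of particles $i$ and $i+1$ fails to commute with $P_i$. Therefore

$$
\langle P_i\psi,(K_n+B_n)P_i\psi\rangle\le\varepsilon+2\,|\langle P_i\psi,K_n(1-P_i)\psi\rangle|\le9\varepsilon .
$$

Since $\|P_i\psi\|^2\ge\frac34$, the normalized state has energy at most $-B_n+12\varepsilon$. Parts (a) and (c) of the Lemma, with the single cut $i$, give $B_{2i}+B_{2n-2i}\ge2B_n-24\varepsilon$. Thus

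$$
t_{2i}\le2t_n-t_{2n-2i}+24\varepsilon\le t+27\varepsilon .
$$

As $0\le m-2i\le2r+2$, we have $t_m\le t_{2i}+o(1)$ when $m\to\infty$ at fixed $\varepsilon$. Hence $t_m\to t$, and $B_{n+1}-B_n\to\mu$. Together with (9) and $D_n\le B_n-B_{n-1}$, this gives $D_n\to\mu$ and completes the proof of the Theorem.

At $\alpha=0$ the Bethe Ansatz [3] gives $B_n=n(V-2J)-2J\sinh\gamma\,\tanh(n\gamma/2)$, with $\cosh\gamma=V/2J$. This agrees with (14) and with $\mu(0)=V-2J$.

## VI. Conclusion

In the two-species hard core boson model, a bound biexciton implies bound strings of every length, as conjectured in Ref. [5]. The converse fails for every $V>2J$. The stability of strings is decided by the sign of $\mu(\alpha)$ in Eq. (2). When it is positive, $\mu(\alpha)$ is also the limiting binding energy of long strings.

The interval $\alpha_2\le\alpha<\alpha_\infty$, where strings exist without a biexciton, can be wide. Expanding the integral in (2) gives the following values.

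| Regime | $\alpha_2$ | $\alpha_\infty$ |
|---|---|---|
| $V\to2J$ | $\simeq(V-2J)^2/2J$ | $\simeq V-2J$ |
| $V=4J$ (the ratio estimated in [5] for conjugated polymers) | $9J/8$ | $\simeq2.35\,J$ |
| $V\gg J$ | $\simeq V^2/8J-J$ | $\simeq V^2/8J+J/2$ |

Within this model, the absence of a biexciton therefore does not rule out longer strings.

The monotonicity suggested in Ref. [5] is proved here only in part. We have shown $\alpha_{n+1}>\alpha_n$ for $n=2$ and for all $n\ge n_1(V/J)$. For the finitely many remaining $n$ we have only $\alpha_{n+1}\ge\alpha_n$. For the binding energies we have shown $D_n>D_2$ when $\alpha\le\alpha_2$, and found their limit, but the inequality $D_{n+1}>D_n$ for every $n$ remains open.
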